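\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\gp}{\mathfrak p}
\newcommand{\gt}{\mathfrak t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bN}{\mathbf N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lg}}
\newcommand{\tv}[1]{[\![#1]\!]}
\renewcommand{\thesubsection}{\arabic{section}(\Alph{subsection})}

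\begin{document}

\title{Cofinality spectrum problems with $\gt<\gp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cofinality spectrum problem $\bs$ has two invariants: $\gt_\bs$, the length
of the shortest unbounded path in its trees, and $\gp_\bs$, the size of the
smallest cut in its orders. Malliaris and Shelah proved that
$\gt_\bs\le\gp_\bs$, with equality in the presence of exponentiation. We show
that equality fails in general: any two regular cardinals $\kappa\le\mu$ occur
as $\gt_\bs$ and $\gp_\bs$. For initial segments of models of arithmetic,
closure under exponentiation is exactly what makes equality hold in all
elementary extensions. Counterexamples exist, in ZFC, inside regular
ultrapowers on every uncountable cardinal, and we determine the pairs that
occur on each index set.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
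\medskip

\noindent\S0\quad Introduction, pg.~\pageref{s0}
\smallskip

\noindent\S1\quad Preserving an unbounded path, pg.~\pageref{s1}
\begin{quote}
[We isolate paths that leave every pseudofinite set no larger than the given
orders. Such paths survive the realization of arbitrary types in those orders.]
\end{quote}

\noindent\S2\quad Applying the frame to models of arithmetic, pg.~\pageref{s2}
\begin{quote}
[We prescribe $\gt_\bs$ and $\gp_\bs$ for any multiplicatively closed initial
segment that is not closed under exponentiation. We also characterize the
initial segments at which saturation can stop.]
\end{quote}

\noindent\S3\quad A counterexample in regular ultrapowers, pg.~\pageref{s3}
\begin{quote}
[We carry out the construction along a chain of Boolean algebras, and make the
resulting model an initial segment of an ultrapower. The cardinal arithmetic
used is shown to be necessary.]
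\end{quote}

\section{Introduction}\label{s0}

\subsection{Background, questions and answers}\

Malliaris and Shelah \cite{MS16} introduced cofinality spectrum problems in
order to prove that $\gp=\gt$ and that theories with $\mathrm{SOP}_2$ are
maximal in Keisler's order; see \cite{CM} for an exposition. Such a problem
$\bs$ is a family of pseudofinite linear orders in a model, each with a tree of
sequences. The cardinal $\gt_\bs$ measures the first failure of saturation in
the trees, and $\gp_\bs$ the first failure in the orders. The central theorem
of \cite{MS16} is the inequality $\gt_\bs\le\gp_\bs$.

Is it always true that $\gp_\bs=\gt_\bs$? In \cite{MS17} this is proved for
problems closed under exponentiation, and the general case is left open.
Related positive results concern models of Peano arithmetic, where saturation
of the whole order implies saturation of the model: see Pabion \cite{Pa}, and
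\cite{MS17} for the reduction to symmetric cuts. The role of exponentiation is
to put a tree inside one of the orders. We know of no earlier example in which
the two cardinals differ.

We show that the answer is no, and that $\gt_\bs\le\gp_\bs$ is the only
relation between these two regular cardinals. Below, $\bs(N,A)$ is the problem
whose orders are the intervals $[0,a)$ of a model $N$ of arithmetic, for
$a\in A$; see Definition~\ref{sNA}.

\begin{theorem}\label{A}
Let $M\models\PA^*$. Let $I$ be an initial segment of $M$ that contains a
nonstandard element and is closed under multiplication. The following are
equivalent:
\begin{enumerate}
\item[(a)] $I$ is not closed under $x\mapsto2^x$;
\item[(b)] $\gt_{\bs(N,I)}<\gp_{\bs(N,I)}$ for some $N\succeq M$;
\item[(c)] for all regular $\aleph_0\le\kappa\le\mu$ there is $N\succeq M$
with $\gt_{\bs(N,I)}=\kappa$ and $\gp_{\bs(N,I)}=\mu$.
\end{enumerate}
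\end{theorem}

The implication (b)$\Rightarrow$(a) is a case of the theorem of \cite{MS17}.
The new part is (a)$\Rightarrow$(c).

Both applications in \cite{MS16} take place in ultrapowers, so one might still
expect equality there. It fails there too. Let $\bN$ be $\omega$ with all
relations and functions.

\begin{theorem}\label{B}
Let $\lambda$ be an infinite cardinal and let $\kappa,\mu$ be regular. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\aleph_1\le\kappa\le\mu$ and $2^{<\mu}\le2^\lambda$;
\item[(b)] for some regular ultrafilter $D$ on $\lambda$ and some
multiplicative subset $A$ of $N=\bN^\lambda/D$ we have
$\gt_{\bs(N,A)}=\kappa$ and $\gp_{\bs(N,A)}=\mu$.
\end{enumerate}
When they hold, we can take $A=\{n^m:1\le m<\omega\}$ for a single $n$, so that
\begin{enumerate}
\item[(c)] $N$ is $\mu$-compact below each $n^m$, while $[0,b)$ has a
$(\kappa,\kappa)$-cut for every $b\in N$ that is above all the $n^m$.
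\end{enumerate}
\end{theorem}

\begin{conclusion}
1) Every uncountable $\lambda$ carries a regular ultrafilter for which some
$\bs=\bs(\bN^\lambda/D,A)$ has $\gt_\bs=\aleph_1$ and $\gp_\bs=\lambda^+$.

2) Some nonprincipal ultrafilter on $\omega$ gives such a problem with
$\gt_\bs<\gp_\bs$ if and only if $2^{\aleph_0}=2^{\aleph_1}$.
\end{conclusion}

The proofs rest on counting. An element of $[0,a)$ can only choose among $a$
alternatives, so it cannot produce an upper bound for a path that leaves every
pseudofinite set of that size.

Several ingredients have precedents. Closure under multiplication plays a
similar role, for cardinalities of initial segments, in Paris--Mills \cite{PM}.
Solving some problems along a chain of complete Boolean algebras while another
stays unsolved is the scheme used for reduced powers in \cite[\S4]{Sh21}. The
passage from a Boolean algebra to a regular ultrafilter is the independent
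family method of \cite{Ku} and \cite[Ch.~VI]{Sh90}, in the spirit of the
separation of variables of \cite{MS13}. We prove the forms that we need.

\subsection{Further questions}\

Theorem~\ref{A} concerns problems that come from arithmetic.

\begin{question}
Which cofinality spectrum problems satisfy $\gp_\bs=\gt_\bs$ in all elementary
extensions?
\end{question}

In Theorem~\ref{B} we control only an initial segment of the ultrapower.

\begin{question}
When $\kappa\le\lambda$, can the ultrafilter in Theorem~\ref{B} also be
$\kappa$-good?
\end{question}

\subsection{Preliminaries}\

\begin{notation}
1) A model of $\PA^*$ is an expansion of a model of Peano arithmetic that
satisfies induction for all its formulas. Such a model has definable Skolem
functions. If $x$ lies in an elementary extension of $N$, then $N(x)$ is the
Skolem hull of $N\cup\{x\}$.

2) The \emph{sets} and \emph{sequences} of $N$ are the coded ones, which are
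finite in the sense of $N$. Subsets of $[0,a)$ have codes below $2^a$. The size
$|X|$ and the length $\lh(t)$ are computed in $N$, and $t\trianglelefteq s$
means that $t$ is an initial segment of $s$.

3) $N$ is \emph{$\mu$-compact below $b$} if it realizes every finitely
satisfiable set of fewer than $\mu$ formulas in $x$, with parameters anywhere
in $N$, that contains the formula $x\le b$.

4) A \emph{$(\kappa_1,\kappa_2)$-cut} of a linear order is a partition into an
initial part of cofinality $\kappa_1$ and a final part of coinitiality
$\kappa_2$, where $\kappa_1,\kappa_2$ are infinite. Its \emph{size} is
$\kappa_1+\kappa_2$. For regular $\kappa$, a \emph{$\kappa$-path} is a strictly
$\trianglelefteq$-increasing sequence $\langle t_\alpha:\alpha<\kappa\rangle$.

5) An ultrafilter on a set of size $\lambda$ is \emph{regular} if it contains
sets $W_\alpha$ $(\alpha<\lambda)$ such that each point belongs to $W_\alpha$
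for only finitely many $\alpha$.
\end{notation}

We recall the setting of \cite[\S2]{MS16}.

\begin{definition}
1) A \emph{cofinality spectrum problem} $\bs$ consists of models
$M\preceq M_1$, expansions $M^+\preceq M_1^+$, and a set of formulas in the
vocabulary of $M$ whose instances define discrete linear orders in $M_1$. The
requirements, in $M_1^+$, are as follows.
\begin{enumerate}
\item[(a)] Every nonempty definable subset of one of the orders has a first and
a last element.
\item[(b)] Each order $X$ has a bound $d\in X$ and a definable tree of
sequences from $X$ of length at most $d$. Length and evaluation are definable,
and a sequence of length less than $d$ can be extended by any element of $X$.
The order is \emph{nontrivial} if $d$ has infinitely many predecessors.
\item[(c)] The product of any two of the orders is in definable bijection with
one of the orders. For some nontrivial $X$, the order so induced on $X\times X$
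puts a pair first whenever its maximum is smaller.
\end{enumerate}

2) $\gp_\bs$ is the least size of a cut in one of the orders. $\gt_\bs$ is the
least $\kappa$ such that one of the trees has a $\kappa$-path with no upper
bound.
\end{definition}

\begin{fact}[\cite{MS16}]\label{MS}
For every cofinality spectrum problem $\bs$ we have $\gt_\bs\le\gp_\bs$.
\end{fact}

We use Fact~\ref{MS} only for the implications (b)$\Rightarrow$(a) of the two
theorems. The constructions do not depend on it.

\begin{definition}\label{sNA}
Let $N\models\PA^*$. A subset $A$ of $N$ (not assumed coded) is
\emph{multiplicative} if it is closed under multiplication and has a
nonstandard member. The problem $\bs(N,A)$ is defined as follows.
\begin{enumerate}
\item[(a)] All four models are $N$, with constants for the members of $A$.
\item[(b)] The orders are the intervals $[0,a)$, for $a\in A$ with $a\ge2$.
\item[(c)] The bound of $[0,a)$ is $a-1$. Its tree $\cT_a$ consists of all
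sequences of $N$ with length and entries less than $a$.
\end{enumerate}
\end{definition}

This is a cofinality spectrum problem. Induction gives the first requirement,
and the second is clear. The map $(x,y)\mapsto xb+y$ is a bijection from
$[0,a)\times[0,b)$ onto $[0,ab)$. For $a=b$ we use instead the bijection that
sends $(x,y)$ to $y^2+x$ if $x<y$, and to $x^2+x+y$ otherwise. It compares
maxima first.

The usual translation of trees into orders costs an exponential.

\begin{observation}\label{cut}
Let $N\models\PA^*$ and $a,c\in N$. Suppose that the tree of sequences of
length at most $c$ with entries less than $a$ has a $\kappa$-path with no upper
bound. Then $[0,(a+2)^c)$ has a $(\kappa,\kappa)$-cut.
\end{observation}

\begin{proof}
Write the numbers below $(a+2)^c$ with $c$ digits in base $a+2$. For $t$ in the
tree, let $J(t)$ be the interval of numbers whose leading digits are
$\langle t(i)+1:i<\lh(t)\rangle$. These digits are never $0$ or $a+1$. So along
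the path $\langle t_\alpha:\alpha<\kappa\rangle$ the left endpoints of
$J(t_\alpha)$ strictly increase and the right endpoints strictly decrease.

Suppose that $z$ lies in every $J(t_\alpha)$. Take the longest initial segment
of the digits of $z$ with all entries in $[1,a]$, and subtract $1$ from each
entry. This gives an upper bound of the path. So there is no such $z$, and the
endpoints determine a $(\kappa,\kappa)$-cut.
\end{proof}

We also need the following classical facts; see \cite{Ko}.

\begin{fact}\label{BA}
1) (Sikorski's criterion) A map from a set of generators of a Boolean algebra
into another Boolean algebra extends to a homomorphism if it sends to $0$ every
finite meet of generators and complements of generators that equals $0$.

2) (Sikorski's extension theorem) A homomorphism from a subalgebra of $B$ into
a complete Boolean algebra extends to $B$.

3) A product of finite discrete spaces has the countable chain condition. Hence
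each of its regular open sets is the join, in the regular open algebra, of
countably many basic open sets.
\end{fact}

\section{Preserving an unbounded path}\label{s1}

\begin{convention}
In this section $M\models\PA^*$, the set $A\subseteq M$ is multiplicative, and
$\kappa\le\mu$ are infinite regular cardinals. All models are elementary
extensions of $M$.
\end{convention}

\begin{definition}\label{tame}
1) A set $X$ of $N$ is \emph{small} if $|X|\le a$ for some $a\in A$.

2) $X$ \emph{misses} a sequence $t$ if no $s\in X$ satisfies
$t\trianglelefteq s$. Note that $X$ then misses every extension of $t$.

3) A $\kappa$-path $\langle t_\alpha:\alpha<\kappa\rangle$ in $N$ is
\emph{evasive} if every small set of $N$ misses some $t_\alpha$.

4) We write $N\le_\kappa N'$ if $N\preceq N'$ and the following holds. For
every small set $X$ of $N'$ there is a family $\cY$ of fewer than $\kappa$
small sets of $N$ such that $X$ misses each sequence of $N$ that is missed by
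all members of $\cY$.
\end{definition}

Finite unions of small sets are small. Singletons are small, so an evasive path
has no upper bound.

\begin{claim}\label{basic}
1) The relation $\le_\kappa$ is transitive.

2) If $N\le_\kappa N_i$ for every member $N_i$ of an elementary chain, then
$N\le_\kappa\bigcup_iN_i$.

3) If $N\le_\kappa N'$, every evasive $\kappa$-path of $N$ is evasive in $N'$.
\end{claim}

\begin{proof}
1) Let $N\le_\kappa N'\le_\kappa N''$ and let $X$ be small in $N''$. Take a
family for $X$ in $N'$, and then a family in $N$ for each of its members. Their
union has size less than $\kappa$, by regularity, and is as required.

2) Each small set of the union belongs to some $N_i$.

3) Let $X$ be small in $N'$ and let $\cY$ be a family for $X$. Each $Y\in\cY$
misses some $t_{\alpha(Y)}$. Choose $\alpha<\kappa$ above all the $\alpha(Y)$.
All members of $\cY$ miss $t_\alpha$, so $X$ does.
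\end{proof}

\begin{definition}
A complete type $p(x)$ over $N$ is \emph{safe} if one of the following holds:
\begin{enumerate}
\item[(a)] $p$ contains $x\le a$ for some $a\in A$;
\item[(b)] for some $S\subseteq N$ of cardinality less than $\kappa$, every
formula of $p$ has a solution in $S$.
\end{enumerate}
\end{definition}

\begin{claim}\label{safe}
1) If $x$ realizes a safe type over $N$, then $N\le_\kappa N(x)$.

2) Every finitely satisfiable set $q$ of fewer than $\kappa$ formulas over $N$
extends to a safe type.
\end{claim}

\begin{proof}
1) Let $X$ be a set of $N(x)$ with $|X|\le b$, where $b\in A$. Write $X=F(x)$
with $F$ definable in $N$. Replacing the values of size greater than $b$ by the
empty set, we may assume that $|F(v)|\le b$ for all $v$.

In case (a) we may assume $a\ge2$. The set $Y=\bigcup_{v\le a}F(v)$ belongs to
$N$ and has size at most $(a+1)b\le a^2b$. It is small and it includes $X$, so
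$\cY=\{Y\}$ works.

In case (b) let $\cY=\{F(s):s\in S\}$. If all its members miss a sequence
$t\in N$, the formula ``$F(x)$ does not miss $t$'' has no solution in $S$. So
this formula is not in the type of $x$, and $X$ misses $t$.

2) Let $S$ consist of one solution of each finite subset of $q$. Then
$|S|<\kappa$. Choose an ultrafilter on $S$ containing the trace on $S$ of each
formula of $q$. The formulas over $N$ whose traces belong to it form the
required type.
\end{proof}

\begin{definition}\label{full}
The \emph{tasks} of a model $K$ are the finitely satisfiable sets of formulas
in $x$ over $K$ of the following kinds:
\begin{enumerate}
\item[$(\alpha)$] sets of size less than $\mu$ containing $x\le a$ for some
$a\in A$;
\item[$(\beta)$] sets of size less than $\kappa$ containing $x\le b$ for some
$b\in K$;
\item[$(\gamma)$] the set
$\{k<x:k<\omega\}\cup\{x\le b:b\in K\text{ nonstandard}\}$.
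\end{enumerate}
A model $K'\succeq K$ is \emph{full over} $K$ if it realizes every task of $K$.
\end{definition}

Over any $N\succeq K$, each task of $K$ extends to a safe type. For $(\beta)$
this is \ref{safe}(2). For $(\alpha)$ and $(\gamma)$ every completion is safe.

\begin{mc}\label{main}
Let $N$ be the union of an elementary chain $\langle K_\rho:\rho<\mu\rangle$
in which each $K_{\rho+1}$ is full over $K_\rho$, and let $\bs=\bs(N,A)$.

1) $N$ is $\mu$-compact below each $a\in A$, and $\gp_\bs=\mu$.

2) $\gt_\bs\ge\kappa$. If some $\cT_a$ with $a\in A$ contains a $\kappa$-path
that is evasive in $N$, then $\gt_\bs=\kappa$.
\end{mc}

\begin{proof}
Since $\mu$ is regular, any fewer than $\mu$ formulas over $N$ have their
parameters in a single $K_\rho$.

1) The tasks $(\alpha)$ give the compactness. In particular no order of $\bs$
has a cut of size less than $\mu$. Let $z_\rho\in K_{\rho+1}$ realize the task
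$(\gamma)$ of $K_\rho$. The sequence $\langle z_\rho:\rho<\mu\rangle$ is
strictly decreasing and is coinitial among the nonstandard elements of $N$.
Hence the standard numbers determine an $(\aleph_0,\mu)$-cut in $[0,a)$, for
any nonstandard $a\in A$.

2) The tasks $(\beta)$ show that $N$ is $\kappa$-compact below each of its
elements. The codes of the members of $\cT_a$ are bounded in $N$, so every path
in $\cT_a$ of length less than $\kappa$ has an upper bound in $\cT_a$. An
evasive path has none.
\end{proof}

\section{Applying the frame to models of arithmetic}\label{s2}

We first create evasive paths, and then carry out the tasks by safe steps.

\begin{claim}\label{arith}
Let $I$ be a multiplicative initial segment of $M\models\PA^*$ and let
$\kappa\le\mu$ be infinite regular cardinals. Take $A=I$ in \S\ref{s1}. There
is $N\succeq M$ such that:
\begin{enumerate}
\item[(a)] $N$ is the union of a chain as in \ref{main};
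\item[(b)] for each $\ell\in M$ with $2^\ell\notin I$, the model $N$ has an
evasive $\kappa$-path of $0$--$1$ sequences of length less than $\ell$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $L=\{\ell\in M:2^\ell\notin I\}$. If $\ell\in L$ and $1\le k<\omega$, then
$\lfloor\ell/k\rfloor\in L$, because
$2^\ell\le(2\cdot2^{\lfloor\ell/k\rfloor})^k$.

\begin{enumerate}
\item[$(*)_1$] Some $N_0\succeq M$ has a strictly increasing sequence
$\langle e_\alpha:\alpha<\kappa\rangle$ and elements $w_\ell$ $(\ell\in L)$
such that $2^{w_\ell}$ is above $I$ and $(e_\alpha+1)w_\ell<\ell$ for all
$\alpha$ and $\ell$.
\end{enumerate}
This follows by compactness. If only $k$ of the $e_\alpha$ are mentioned,
interpret them as $0,\dots,k-1$ and interpret $w_\ell$ as
$\lfloor\ell/(k+1)\rfloor$.

\begin{enumerate}
\item[$(*)_2$] There are a continuous elementary chain
$\langle N_\alpha:\alpha\le\kappa\rangle$ and $0$--$1$ sequences
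$t_{\ell,\alpha}\in N_{\alpha+1}$ $(\ell\in L,\ \alpha<\kappa)$ such that
$t_{\ell,\alpha}$ has length $(e_\alpha+1)w_\ell$, extends $t_{\ell,\beta}$ for
$\beta<\alpha$, and is missed by every small set of $N_\alpha$.
\end{enumerate}
At stage $\alpha$ the demands for different $\ell$ concern different variables,
so we check finite satisfiability for one $\ell$. Finitely many demands reduce
to extending one sequence $t$, of length at most $e_\alpha w_\ell$, and being
missed by one small set $X$. The sequence $t$ has at least $2^{w_\ell}$
extensions of the required length. Each member of $X$ extends at most one of
them, and $|X|<2^{w_\ell}$. So $X$ misses one of them, which proves $(*)_2$.

Each path $\langle t_{\ell,\alpha}:\alpha<\kappa\rangle$ is evasive in
$K_0=N_\kappa$. Now define $K_\rho$ for $\rho\le\mu$, taking unions at limits.
To obtain $K_{\rho+1}$, list the tasks of $K_\rho$ and realize them one after
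another along a continuous chain. At each step extend the task to a safe type
over the current model, and take the Skolem hull of that model and a
realization. Let $N=K_\mu$. By \ref{safe}(1) and \ref{basic}(1),(2) we have
$K_0\le_\kappa N$. By \ref{basic}(3) the paths remain evasive in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a)$\Rightarrow$(c). Take $N$ from \ref{arith}, and $\ell\in I$ with
$2^\ell\notin I$. The path for $\ell$ lies in $\cT_\ell$, so \ref{main} gives
$\gt_{\bs(N,I)}=\kappa$ and $\gp_{\bs(N,I)}=\mu$.

(c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). Suppose that $I$ is closed under $x\mapsto2^x$. For
$a\in I$ with $a\ge2$ we have $(a+2)^{a-1}\le2^{a^2}\in I$. So in every
$N\succeq M$, Observation~\ref{cut} gives $\gp_{\bs(N,I)}\le\gt_{\bs(N,I)}$,
and by \ref{MS} the two are equal.
\end{proof}

For example, if $n\in M$ is nonstandard, then the elements bounded by a
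standard power of $n$ form an initial segment that satisfies (a).

The same construction tells us where the saturation of the order can stop.

\begin{conclusion}
Let $I$ be an initial segment of $M\models\PA^*$ with a nonstandard member, and
let $\kappa<\mu$ be infinite regular cardinals. The following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is closed under multiplication;
\item[(b)] in some $N\succeq M$, the interval $[0,b)$ has no cut of size less
than $\mu$ for $b\in I$, and has a $(\kappa,\kappa)$-cut for
$b\in M\setminus I$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Assume (a) and take $N$ from \ref{arith}. For $b\in I$ use \ref{main}(1). For
$b\in M\setminus I$ let $\ell$ be largest with $4^\ell\le b$. Then
$2^\ell\notin I$, since $b<4\cdot(2^\ell)^2$. Apply \ref{cut} to the path for
$\ell$, with $a=2$ and $c=\ell$.

Assume (b) and let $a\in I$. Divide $[0,a^2)$ into $a$ consecutive blocks of
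length $a$. A cut of $[0,a^2)$ either splits a block or induces a cut of the
set of blocks, since each block has a first and a last element. In both cases
$[0,a)$ has a cut with the same two cofinalities. So $[0,a^2)$ has no
$(\kappa,\kappa)$-cut, and $a^2\in I$.
\end{proof}

\section{A counterexample in regular ultrapowers}\label{s3}

An ultrapower cannot simply be built as a union of Skolem hulls. We get around
this by working with complete Boolean algebras. Completions add unwanted
elements at limit stages, but only at those of countable cofinality, and there
we can keep the relation $\le_\kappa$.

\begin{definition}\label{layer}
1) A \emph{layered algebra} is a product $B=\prod_{i<\omega}B^i$ of nontrivial
Boolean algebras. A \emph{layered homomorphism} $r:B\to C$ is a product of
homomorphisms $r^i:B^i\to C^i$.

2) A \emph{$B$-name} is a family $f=\langle f(i,v):i,v<\omega\rangle$ such
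that, for each $i$, the elements $f(i,v)\in B^i$ are pairwise disjoint, all but
finitely many are $0$, and their join is $1$. We say that $f$ has the value $v$
on $f(i,v)$.

3) For a formula $\varphi$ and names $f_1,\dots,f_m$, the element
$\tv{\varphi(f_1,\dots,f_m)}$ of $B$ has $i$-th coordinate
\[
\bigvee\{f_1(i,v_1)\wedge\dots\wedge f_m(i,v_m):
\bN\models\varphi(v_1,\dots,v_m)\}.
\]

4) For an ultrafilter $U$ on $B$, the model $N(B,U)$ consists of the names,
with $f$ and $g$ identified when $\tv{f=g}\in U$. Functions of $\bN$ act on the
values, and a relation $R$ holds of $\bar f/U$ when $\tv{R(\bar f)}\in U$.

5) We write $n$ for the name with the constant value $i$ on the $i$-th layer,
and also for its class.
\end{definition}

\begin{observation}\label{los}
1) $N(B,U)\models\varphi(\bar f/U)$ if and only if
$\tv{\varphi(\bar f)}\in U$. In particular $N(B,U)\succeq\bN$.

2) A layered homomorphism $r:B\to C$ maps names to names, fixes $n$, and
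satisfies $r\tv{\varphi(\bar f)}=\tv{\varphi(r\bar f)}$.

3) If in addition $V$ is an ultrafilter on $C$, then $r$ induces an elementary
embedding of $N(B,r^{-1}V)$ into $N(C,V)$. It is an isomorphism if $r$ is onto.
\end{observation}

\begin{proof}
1) Use induction on $\varphi$. For an existential quantifier, take on each
layer a finite partition on whose pieces the names $\bar f$ are constant, and
choose a witness on each piece where there is one.

2) All joins in \ref{layer}(3) are finite.

3) The first assertion follows from (1) and (2). For the second, a finite
partition of $1$ can be lifted through a surjective homomorphism.
\end{proof}

\begin{convention}\label{alg}
Given functions $h_\zeta:\omega\to\omega\setminus\{0\}$ for $\zeta<\xi$, let
$B^i_\xi$ be the regular open algebra of the product
$\prod_{\zeta<\xi}h_\zeta(i)$ of finite discrete spaces, and let
$B_\xi=\prod_{i<\omega}B^i_\xi$. For $\zeta<\xi$ the projection identifies
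$B^i_\zeta$ with a complete subalgebra of $B^i_\xi$.

We shall choose the $h_\xi$ together with an increasing sequence of
ultrafilters $U_\xi$ on $B_\xi$. We start with a nonprincipal $U_0$ on
$B_0=\cP(\omega)$. The models $N_\xi=N(B_\xi,U_\xi)$ then form an elementary
chain, in which $n$ is nonstandard. The notions of \S\ref{s1} refer to $M=N_0$
and $A=\{n^m:1\le m<\omega\}$, and $\kappa$ is uncountable.
\end{convention}

\begin{claim}\label{succ}
Suppose that $U_\xi$ has been chosen, and let $p(x)$ be a complete type over
$N_\xi$ containing a formula $x\le b$. We can choose $h_\xi$ and
$U_{\xi+1}\supseteq U_\xi$ so that $N_{\xi+1}=N_\xi(x)$ for some $x$ realizing
$p$.
\end{claim}

\begin{proof}
Fix a name for $b$, and let $h_\xi(i)$ exceed all its values on the $i$-th
layer. The algebra $B^i_{\xi+1}$ is the product of $h_\xi(i)$ copies of
$B^i_\xi$. Let $g$ be the name with value $v$ on the $v$-th copy.

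\begin{enumerate}
\item[$(*)_1$] If $u\in U_\xi$ and $\varphi(x,\bar f/U_\xi)\in p$, then
$u\wedge\tv{\varphi(g,\bar f)}\ne0$.
\end{enumerate}
Indeed, $u\wedge\tv{(\exists x\le b)\varphi(x,\bar f)}$ is in $U_\xi$, so it is
not $0$. Hence for some $i$ and some $v<h_\xi(i)$, the $i$-th coordinate of
$u\wedge\tv{\varphi(v,\bar f)}$ is not $0$. Its $v$-th copy lies below
$u\wedge\tv{\varphi(g,\bar f)}$.

As $p$ is closed under conjunction, $(*)_1$ gives an ultrafilter $U_{\xi+1}$
that includes $U_\xi$ and contains all these elements $\tv{\varphi(g,\bar f)}$.
Then $x=g/U_{\xi+1}$ realizes $p$. It remains to prove:

\begin{enumerate}
\item[$(*)_2$] For each $B_{\xi+1}$-name $f$ there is a $B_\xi$-name $F$, whose
values code finite functions, such that $\tv{f=F(g)}=1$.
\end{enumerate}
Fix $i$. The components of the finitely many nonzero elements $f(i,w)$ generate
a finite subalgebra of $B^i_\xi$. If $e$ is one of its atoms and $v<h_\xi(i)$,
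then $f$ has a constant value $F_e(v)$ on the $v$-th copy of $e$. Let the value
of $F$ on $e$ be the code of $F_e$.
\end{proof}

\begin{claim}\label{limit}
Let $\delta$ be a limit ordinal, and suppose that $h_\xi$ and $U_\xi$ have been
chosen for $\xi<\delta$. Put $N_{<\delta}=\bigcup_{\xi<\delta}N_\xi$.

1) If $\cf(\delta)>\aleph_0$, then $U_\delta=\bigcup_{\xi<\delta}U_\xi$ is an
ultrafilter on $B_\delta$, and $N_\delta=N_{<\delta}$.

2) If $\cf(\delta)=\aleph_0$, there is an ultrafilter
$U_\delta\supseteq\bigcup_{\xi<\delta}U_\xi$ with
$N_{<\delta}\le_\kappa N_\delta$.
\end{claim}

\begin{proof}
1) By \ref{BA}(3), each element of $B_\delta$ and each $B_\delta$-name depends
on only countably many coordinates.

2) Let $\langle\delta_k:k<\omega\rangle$ be increasing and cofinal in $\delta$.
Each $B^i_{\delta_k}$ is complete. So by \ref{BA}(2) there is a layered
homomorphism $r_k:B_\delta\to B_{\delta_k}$ that is the identity on
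$B_{\delta_k}$. Fix a nonprincipal ultrafilter $E$ on $\omega$ and let
\[
U_\delta=\bigl\{u\in B_\delta:\{k:r_k(u)\in U_{\delta_k}\}\in E\bigr\}.
\]
This is an ultrafilter, and it includes every $U_\xi$ with $\xi<\delta$.

Let $X=f/U_\delta$ be a set of $N_\delta$ with $|X|\le n^m$. Replacing the
values of $f$ that are too large by the empty set, we may assume that
$\tv{\,|f|\le n^m}=1$. By \ref{los}(2), each $X_k=r_k(f)/U_{\delta_k}$ is a
small set of $N_{\delta_k}$. We show that the countable family
$\{X_k:k<\omega\}$ is as required in \ref{tame}(4).

Suppose that every $X_k$ misses a sequence of $N_{<\delta}$, given by a
$B_\xi$-name $t$ with $\xi<\delta$. Whenever $\delta_k\ge\xi$ we have
$r_k(t)=t$, and so
\[
r_k\tv{f\text{ misses }t}=\tv{r_k(f)\text{ misses }t}\in U_{\delta_k}.
\]
Therefore $\tv{f\text{ misses }t}\in U_\delta$, that is, $X$ misses the
sequence.
\end{proof}

To get clause (c) of Theorem~\ref{B} we need evasive paths of sequences shorter
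than any given nonstandard number. We build them one entry at a time.

\begin{claim}\label{build}
Let $\chi=2^\lambda$, where $\lambda$ is infinite. Let
$\aleph_1\le\kappa\le\mu$ be regular with $2^{<\mu}\le\chi$, and let $\Lambda$
be the ordinal product $\chi\cdot\mu$. The choices in \ref{alg} can be made so
that:
\begin{enumerate}
\item[(a)] $|B_\Lambda|\le\chi$;
\item[(b)] $N_\Lambda$ is the union of a chain as in \ref{main};
\item[(c)] for every nonstandard $c\in N_\Lambda$, the model $N_\Lambda$ has an
evasive $\kappa$-path of sequences with length less than $c$ and entries less
than $n$.
\end{enumerate}
\end{claim}

\begin{proof}
The assumptions give $\mu\le\chi$ and $\chi^{<\mu}=\chi$. By \ref{BA}(3),
whatever choices we make, $B_\xi$ and $N_\xi$ have size at most
$\chi^{\aleph_0}=\chi$ for $\xi\le\Lambda$. This gives (a). The vocabulary has
size $2^{\aleph_0}\le\chi$, so each $N_\xi$ has at most $\chi$ tasks.

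Write $K_\rho=N_{\chi\cdot\rho}$ for $\rho\le\mu$, and let
$r=\lfloor\sqrt n\rfloor$. To the tasks of $K_\rho$ we add one more:
\[
\{x<n\}\cup\{x\notin Z:Z\text{ is a set of }K_\rho\text{ with }|Z|\le r\}.
\]
It is finitely satisfiable, because $kr<n$ for standard $k$, and all its
completions are safe.

We use the $\chi$ successor steps between $K_\rho$ and $K_{\rho+1}$ to realize
these tasks. At step $\xi$ we extend the current task to a safe type over
$N_\xi$ and apply \ref{succ}, which is possible since every task bounds $x$. At
limit steps we apply \ref{limit}. Since $\cf(\Lambda)=\mu>\aleph_0$, clause (b)
follows from \ref{limit}(1). By induction, using \ref{safe}(1), \ref{limit}
and \ref{basic}(1),(2), we get
\begin{enumerate}
\item[$(*)_1$] $N_\zeta\le_\kappa N_\xi$ whenever $\zeta\le\xi\le\Lambda$.
\end{enumerate}
Let $x_\rho\in K_{\rho+1}$ realize the additional task of $K_\rho$.

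For (c), fix $\rho<\mu$ with $c\in K_\rho$. Note that $\rho+\kappa\le\mu$.
\begin{enumerate}
\item[$(*)_2$] There is a $\kappa$-path $\langle t_\alpha:\alpha<\kappa\rangle$
of sequences with entries less than $n$ such that, for each $\alpha<\kappa$:
\begin{enumerate}
\item[(i)] $t_\alpha\in K_{\rho+\alpha+1}$;
\item[(ii)] $\lh(t_\alpha)+k<c$ for all $k<\omega$;
\item[(iii)] $t_{\alpha+1}=t_\alpha{}^\frown\langle x_{\rho+\alpha+1}\rangle$.
\end{enumerate}
\end{enumerate}
Start with the empty sequence and use (iii) at successors. For limit $\alpha$,
consider the formulas saying that $x$ is a sequence with entries less than $n$
that extends each earlier $t_\beta$ and satisfies (ii). Together with a bound
on the code of $x$, they form a task of $K_{\rho+\alpha}$ of kind $(\beta)$.
Let $t_\alpha$ realize it.

\begin{enumerate}
\item[$(*)_3$] This path is evasive in $K_{\rho+\kappa}$.
\end{enumerate}
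Let $X$ be a set of $K_{\rho+\kappa}$ with $|X|\le n^m$, where $1\le m<\omega$.
By \ref{limit}(1), $X\in K_{\rho+\alpha}$ for some $\alpha<\kappa$. For
$k<\omega$ put
\[
X_k=\{s\in X:t_{\alpha+k}\trianglelefteq s\}\in K_{\rho+\alpha+k+1}.
\]
Suppose that $X_k$ is not empty. Let $Z$ be the set of $d<n$ such that at least
$|X_k|/r$ members of $X_k$ extend $t_{\alpha+k}{}^\frown\langle d\rangle$. Then
$Z\in K_{\rho+\alpha+k+1}$ and $|Z|\le r$. Hence
$x_{\rho+\alpha+k+1}\notin Z$, and by (iii) this means that
$r|X_{k+1}|<|X_k|$. If $X_{3m}$ were not empty, we would get
$|X|\ge r^{3m}>n^m$. So $X$ misses $t_{\alpha+3m}$, which proves $(*)_3$.

By $(*)_1$ and \ref{basic}(3), the path is evasive in $N_\Lambda$.
\end{proof}

\begin{claim}\label{transfer}
Let $B=\prod_iB^i$ be a layered algebra in which each $B^i$ is complete and has
size at most $2^\lambda$, where $\lambda$ is infinite. Let $U$ be an
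ultrafilter on $B$. Then for some regular ultrafilter $D$ on $\lambda$, the
model $N(B,U)$ is isomorphic to an initial segment of $\bN^\lambda/D$ that is
an elementary submodel.
\end{claim}

\begin{proof}
Let $J$ be the set of pairs $(u,\mathcal S)$ with $u\subseteq\lambda$ finite
and $\mathcal S\subseteq\cP(u)$. It has size $\lambda$, so we may use
$\omega\times J$ as the index set. For $\alpha<\lambda$ and
$S\subseteq\lambda$ let
\[
W_\alpha=\{(u,\mathcal S):\alpha\in u\},\qquad
G_S=\{(u,\mathcal S):S\cap u\in\mathcal S\}.
\]
Consider a finite intersection of sets $W_\alpha$, sets $G_S$ and complements
of sets $G_S$, with no $S$ repeated. It is not empty: take $u$ containing the
given $\alpha$'s and separating the given $S$'s, and then choose $\mathcal S$
accordingly. So by \ref{BA}(1),(2), for each $i$ there is a homomorphism
$j^i:\cP(J)\to B^i$ that sends every $W_\alpha$ to $1$ and maps
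$\{G_S:S\subseteq\lambda\}$ onto $B^i$.

View $\cP(\omega\times J)$ as the layered algebra $\prod_i\cP(J)$. The maps
$j^i$ form a layered homomorphism $j$ onto $B$. Let $D=j^{-1}U$. The sets
$\omega\times W_\alpha$ show that $D$ is regular, and by \ref{los}(3) we have
$N(B,U)\cong N(\cP(\omega\times J),D)$.

The $\cP(\omega\times J)$-names are just the functions from $\omega\times J$ to
$\omega$ that are bounded on each $\{i\}\times J$. By \ref{los}(1) and
{\L}o\'s's theorem, their classes form an elementary submodel of the
ultrapower. This submodel is an initial segment: if $f$ is such a function and
$f'\le f$ modulo $D$, then $f'$ equals $\min(f',f)$ modulo $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (a). Take $N_\Lambda$ from \ref{build}. By \ref{transfer} we may regard
it as an elementary initial segment of a regular ultrapower
$N=\bN^\lambda/D$. Let $A=\{n^m:1\le m<\omega\}$.

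The path of \ref{build}(c) for $c=n$ lies in $\cT_n$. So by \ref{main}, the
problem $\bs(N_\Lambda,A)$ has $\gt=\kappa$ and $\gp=\mu$. Its orders and trees
are bounded in $N_\Lambda$, so they are the same as those of $\bs(N,A)$. This
proves (b).

A formula over $N$ defines a subset of $[0,n^m]$ whose code is less than
$2^{n^m+1}$, and so belongs to $N_\Lambda$. Hence $N$ inherits from $N_\Lambda$
its $\mu$-compactness below $n^m$. Now let $b\in N$ be above every $n^m$. By
overspill there is a nonstandard $c<n$ with $n^{2c}\le b$, and
$c\in N_\Lambda$. By \ref{build}(c) and \ref{cut}, the interval $[0,(n+2)^c)$
has a $(\kappa,\kappa)$-cut in $N_\Lambda$, and hence in $N$. Since
$(n+2)^c\le n^{2c}\le b$, this proves (c).

Conversely, assume (b). A regular ultrafilter is countably incomplete, so $N$
realizes every countable finitely satisfiable set of formulas. Thus
$\kappa\ge\aleph_1$, and $\kappa\le\mu$ by \ref{MS}. Fix a nonstandard
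$a\in A$, and call a subinterval of $[0,a)$ \emph{long} if its length is
nonstandard. Every long interval includes two disjoint long intervals.
Moreover:
\begin{enumerate}
\item[$(*)$] The intersection of a decreasing sequence of fewer than $\mu$ long
intervals $[x_\alpha,y_\alpha]$ includes a long interval.
\end{enumerate}
To see this, let $L$ be the set of all $x_\alpha+k$ and $R$ the set of all
$y_\alpha-k$, for $k<\omega$. Both have size less than $\mu$, and $L<R$. Also
$L$ has no last element and $R$ has no first. As $[0,a)$ has no cut of size
less than $\mu$, some $z$ lies between $L$ and $R$. For the same reason some
$z'$ lies between $\{z+k:k<\omega\}$ and $R$. The interval $[z,z']$ is as
required.

Using $(*)$ at limit levels, for each cardinal $\theta<\mu$ we can build a
binary tree of long intervals of height $\theta+1$, with disjoint intervals on
each level. So $2^\theta\le|N|\le2^\lambda$, and (a) holds.
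\end{proof}

\end{document}
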